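# Failure of the Debye law in three-dimensional network glasses: Isostaticity implies marginal stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boson peak (BP) of glasses is widely attributed to isostaticity and marginal stability. Recent simulations carried this picture over to silica and suggested that it is universal. Its general validity has remained open, because in two dimensions there are isostatic networks that are stable and obey the Debye law. Here we prove that no such network exists in three dimensions. The proof covers every statistically homogeneous network with bounded, finite-range constraints, for any topology and any strength of disorder. At isostaticity, the number of modes below frequency $\omega$, divided by $\omega^3$, diverges as $\omega\to0$. The only exceptions have at least five extra gapless branches, and they too exceed the Debye level. We further prove that stability under a given compressive pre-stress requires a minimum excess coordination, uniformly over all networks with given local bounds. Finally, we show that an isotropic isostatic network without internal mechanisms has at least two zero-velocity branches, and we determine in which channels of the dynamical structure factor they appear.

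## I. Introduction

At low frequencies, an ordinary solid supports only sound waves, and its vibrational density of states (vDOS) obeys the Debye law $g(\omega)\simeq A_D\omega^2$. In glasses the reduced vDOS $g(\omega)/\omega^2$ has a maximum, the boson peak (BP). A leading explanation starts from isostaticity, the equality of the numbers of constraints and degrees of freedom.

Constraint counting was introduced for covalent glasses by Phillips and Thorpe [1]. For jammed packings, Wyart and co-workers argued that cutting an isostatic solid into blocks produces a plateau in $g(\omega)$. They also argued that a pre-stress $e$ can be sustained only with an excess coordination $\delta z\gtrsim\sqrt e$ [2]. Effective-medium theory reproduces both predictions [3].

Mizuno, Mori, Baldi, and Minamitani tested this picture in simulated silica [4]. They found that $g(\omega)/\omega^2$ diverges for the isostatic backbone of tetrahedra. Weak interactions turn the divergence into a peak, and pre-stress lowers its frequency. The soft modes form a dispersionless band in the dynamical structure factor. This band is visible in both polarizations in silica, but mainly in the transverse one in packings. From the agreement among several model glasses, they proposed that the mechanism is universal. Later work resolved the contribution of the band to the vDOS [5] and described it by a phenomenological resonance model [6].

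These results rest on particular potentials or on approximations. The cutting argument assumes that the modes released by a cut extend into the bulk, and this can fail. The twisted kagome lattice is isostatic, yet its zero modes stay at the surface and its bulk spectrum is of Debye type [7].

For periodic isostatic lattices, Bloch theory gives a detailed description [8]. Such lattices generically have zero-energy strains [9], which can produce directions of vanishing sound speed [10]. Soft directions and lines of zero modes are known in three dimensions [11]. For disordered isostatic networks, a collapse of the moduli has been observed numerically [12]. We know of no theorem that covers arbitrary disordered networks.

In this work, we prove three such theorems, one for each part of the picture in Ref. [4].

1. No three-dimensional isostatic network obeys the Debye law.
2. The compressive pre-stress that a network can sustain vanishes uniformly as $\delta z\to0$.
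3. Isotropic isostatic networks without internal mechanisms have zero-velocity branches, whose polarization is fixed by the moduli.

The argument is a dichotomy. If all sound speeds are positive, a three-dimensional solid must support at least five independent uniform stresses. Force balance imposes only three conditions on a slow modulation of these stresses, so some stress waves are almost balanced. At isostaticity, almost balanced stresses are exactly as numerous as soft vibrations. Either sound or stress therefore supplies anomalously soft modes.

## II. Methods

### A. Networks

A network consists of atoms $i$, with positions $x_i\in\mathbb R^3$ and masses $m_i$, and constraints $c$, located at points $y_c$. A displacement $u$ has harmonic energy

$$
\frac12\sum_c (Ru)_c^2,\qquad (Ru)_c=\sum_i R_{ci}\cdot u_i . \tag{1}
$$

Spring constants are absorbed in $R$. Stretching, bending, and other many-body constraints are all allowed. We make three assumptions.

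**(A1) Local bounds.** There is a constant $\Lambda$ with the following properties. Atoms are at least $1/\Lambda$ apart, and every closed ball of radius $\Lambda$ contains one. Masses lie in $[1/\Lambda,\Lambda]$. An open unit cube contains at most $\Lambda$ constraints. Finally, $|R_{ci}|\le\Lambda$, and $R_{ci}=0$ when $|x_i-y_c|>\Lambda$.

**(A2) Euclidean invariance.** $Ru=0$ for translations and infinitesimal rotations.

**(A3) Homogeneity.** The distribution of the network is invariant and ergodic under translations.

No independence, mixing, or genericity is assumed. A periodic sample satisfies (A3) after a uniformly random shift.

Let $n$ and $n_c$ be the number densities of atoms and constraints, and $\rho$ the mass density. The excess coordination is $\delta z=2(n_c-3n)/n$. The network is isostatic if $\delta z=0$.

The defect-free silica backbone of Ref. [4] belongs to this class. The energy of the ten springs in one SiO$_4$ unit is a nonnegative quadratic form in 15 coordinates that vanishes on six rigid motions. It is therefore a sum of nine squares, and $n_c=9n_{\rm Si}=3n$.

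### B. Vibrational modes

We give displacements the mass-weighted inner product, so that the dynamical matrix is $D=R^\dagger R$. Let $\mathcal N(\omega)$ be the number of modes per volume with frequency at most $\omega$, in the limit of a large cube with a pinned exterior. The limiting distribution exists and is nonrandom, because the spectrum is bounded and its moments converge by the ergodic theorem. We take $\mathcal N$ to be right-continuous and define

$$
A(\omega)=\frac{\mathcal N(\omega)}{n\omega^3}=\frac{3}{\omega^3}\int_0^\omega g(\omega')\,d\omega' . \tag{2}
$$

This is a weighted average of the reduced vDOS below $\omega$. The Debye law requires $A(\omega)\to A_D<\infty$ as $\omega\to0$.

The matrix $RR^\dagger$ acts on tensions and measures their force imbalance. Let $\tilde{\mathcal N}(\omega)$ be its counting function, defined in the same way. The next relation is the Maxwell–Calladine count [8,13] per unit volume.

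**Lemma 1.** $\tilde{\mathcal N}(\omega)-\mathcal N(\omega)=n_c-3n$ for all $\omega\ge0$.

*Proof.* Let $R_L$ be the block of $R$ whose rows and columns lie in a cube of side $L$. The matrices $R_L^\dagger R_L$ and $R_LR_L^\dagger$ have the same nonzero eigenvalues. Their counting functions thus differ by the difference of their sizes. They differ from the restrictions of $R^\dagger R$ and $RR^\dagger$ by matrices of rank $O(L^2)$. Divide by $L^3$ and let $L\to\infty$. ∎

### C. Elastic moduli and Debye values

A *stationary field* assigns a vector to each atom, or a number to each constraint, by a measurable rule that commutes with translations of the network. We require a finite mean square. We write $\|u\|^2$ and $\|t\|^2$ for the averages per volume of $m_i|u_i|^2$ and $|t_c|^2$. Stationary fields form two Hilbert spaces, between which $R$ and $R^\dagger$ act as bounded, mutually adjoint operators. In these spaces we define

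$$
\mathcal Z=\ker R,\qquad \mathcal S=\ker R^\dagger=(\operatorname{ran}R)^\perp . \tag{3}
$$

The space $\mathcal Z$ contains the three translations. We call its elements orthogonal to them *internal mechanisms*. The space $\mathcal S$ consists of the stationary states of self-stress, and $P$ denotes the orthogonal projector onto it. Either space may be infinite dimensional, and no spectral gap is assumed.

An affine displacement $u_i=Ex_i$ produces a stationary field of extensions $b(E)$. By (A2), this field depends only on the symmetric part of $E$. After nonaffine relaxation [14], twice the elastic energy density is

$$
\mathcal C[E]=\inf_\chi\|b(E)+R\chi\|^2=\|Pb(E)\|^2 , \tag{4}
$$

where $\chi$ runs over stationary fields. In particular,

$$
\operatorname{rank}\mathcal C\le\dim\mathcal S . \tag{5}
$$

For isotropic moduli, $\mathcal C[E]=K(\operatorname{tr}E)^2+2G|\operatorname{dev}E|^2$, where dev denotes the traceless part.

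For a wavevector $k$, define

$$
(J(k)u)_c=\sum_i k\cdot(x_i-y_c)\,R_{ci}\cdot u_i ,\qquad B(k)=PJ(k)\big|_{\mathcal Z}. \tag{6}
$$

Both operators are real and linear in $k$, with Cartesian components $J_\mu$ and $B_\mu$. The operator $B(k)$ maps $\mathcal Z$ to $\mathcal S$. We set $v_0=\max_{|k|=1}\|J(k)\|$, which is finite by (A1). Exchanging $R$ and $R^\dagger$ exchanges $\mathcal Z$ and $\mathcal S$ and replaces $B(k)$ by $-B(k)^\dagger$.

Write $a\odot k=(ak^T+ka^T)/2$. For the translation by $a$, we have $J(k)a=b(a\odot k)$, and hence

$$
\|B(k)a\|^2=\mathcal C[a\odot k]. \tag{7}
$$

The sound speeds $c_j(\hat k)$ are therefore the singular values of $B(\hat k)$ restricted to the translations. The Debye level is

$$
A_D=\frac1{6\pi^2n}\sum_{j=1}^3\big\langle c_j^{-3}\big\rangle , \tag{8}
$$

where the brackets denote an average over directions.

We also need a fact about strains that is familiar from the theory of martensitic microstructure [15].

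**Lemma 2.** If all sound speeds are positive, then $\operatorname{rank}\mathcal C\ge5$.

*Proof.* Otherwise $\mathcal C$ vanishes on a two-dimensional space of symmetric $3\times3$ matrices. On the unit circle of that space, the middle eigenvalue is continuous and changes sign under $E\to-E$. It therefore vanishes at some $E\neq0$. In an eigenbasis,

$$
E=\alpha^2e_1e_1^T-\beta^2e_3e_3^T=(\alpha e_1+\beta e_3)\odot(\alpha e_1-\beta e_3).
$$

By Eq. (7), a sound speed vanishes. ∎

### D. Counting long-wavelength modes

The next lemma takes the place of Bloch theory. It uses the two-scale trial fields of homogenization theory [16], but does not require the network to be rigid.

**Lemma 3.** Let $F\subset\mathcal Z$ be finite dimensional, and let $v_j(\hat k)$, $j=1,\dots,\dim F$, be the singular values of $B(\hat k)|_F$. Then

$$
\liminf_{\omega\to0}\frac{\mathcal N(\omega)}{\omega^3}\ge\frac1{6\pi^2}\sum_j\big\langle v_j^{-3}\big\rangle , \tag{9}
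$$

where the right side may be infinite. The same bound holds for $\tilde{\mathcal N}$, with $F\subset\mathcal S$ and $B(\hat k)^\dagger|_F$.

*Proof.* We allow complex trial fields, which does not change the eigenvalue counts.

*Step 1: from envelopes to modes.* Let $\phi_a$ be an orthonormal basis of $F$. Let $\Psi$ be a finite-dimensional space of smooth envelopes $\psi(x)=\sum_a\psi_a(x)\phi_a$, supported in a cube of side $\ell'$. Suppose that

$$
\int\Big\|\sum_\mu B_\mu\partial_\mu\psi\Big\|^2dx<\int\|\psi\|^2dx\qquad\text{for all nonzero }\psi\in\Psi. \tag{10}
$$

We claim that $\liminf\mathcal N(\omega)/\omega^3\ge\dim\Psi/\ell'^3$.

By Eq. (3), $J_\mu\phi_a-B_\mu\phi_a$ lies in the closure of the range of $R$. We can thus choose stationary fields $\chi_{a\mu}$ for which

$$
w_{a\mu}=J_\mu\phi_a+R\chi_{a\mu}
$$

is arbitrarily close to $B_\mu\phi_a$. Since $\Psi$ is finite dimensional, we can fix them so that Eq. (10) still holds with $w_{a\mu}$ in place of $B_\mu\phi_a$. Define

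$$
u_i=\sum_a\psi_a(\omega x_i)\,\phi_{a,i}+\omega\sum_{a,\mu}(\partial_\mu\psi_a)(\omega x_i)\,\chi_{a\mu,i}. \tag{11}
$$

Expanding the envelopes about $\omega y_c$ and using $R\phi_a=0$ gives

$$
(Ru)_c=\omega\sum_{a,\mu}(\partial_\mu\psi_a)(\omega y_c)\,w_{a\mu,c}+O(\omega^2h_c). \tag{12}
$$

Here $h_c$ is the sum of all $|\phi_{a,i}|$ and $|\chi_{a\mu,i}|$ over the atoms within distance $\Lambda$ of $y_c$. It has a finite mean square, and the remainder is confined to a volume $O(\omega^{-3})$. The ergodic theorem now gives, almost surely as $\omega\to0$,

$$
\omega^3\sum_im_i|u_i|^2\to\int\|\psi\|^2dx,\qquad
\omega\sum_c|(Ru)_c|^2\to\int\Big\|\sum_{a,\mu}\partial_\mu\psi_a\,w_{a\mu}\Big\|^2dx . \tag{13}
$$

These are limits of quadratic forms on the finite-dimensional space $\Psi$. Hence, with probability $1-o(1)$, the fields (11) span a space of dimension $\dim\Psi$ on which the Rayleigh quotient of $D$ is below $\omega^2$.

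Tile space with cubes of side $\ell'/\omega+3\Lambda$ and repeat the construction at the center of each. By (A3), every cube has the same probability of success. Trial fields in different cubes share no atom and no constraint. The min–max principle, averaged over networks, gives

$$
\mathcal N(\omega)\ge[1-o(1)]\,\frac{\dim\Psi}{(\ell'/\omega+3\Lambda)^3},
$$

which proves the claim.

*Step 2: choice of envelopes.* Fix $0<\gamma<1$. Take a smooth real function $\theta$, supported in a cube of side $1+\gamma$, with $\sum_{l\in\mathbb Z^3}\theta(x+l)^2=1$. Let $\Psi$ consist of the functions $\theta(x/\ell)f(x)$, where $f$ is a linear combination of waves $e^{ik\cdot x}\xi$. Here $k\in(2\pi/\ell)\mathbb Z^3$, $|k|<1/\gamma$, and $\xi\in F$ is a singular vector of $B(k)|_F$ with singular value below $1-\gamma$.

Since $f$ is periodic, $\int\|\psi\|^2$ equals the integral of $\|f\|^2$ over one period cell. By Parseval's identity and the triangle inequality, the ratio of the left side of Eq. (10) to its right side is at most $[1-\gamma+O(1/\ell)]^2$. The last term comes from the derivative of $\theta(x/\ell)$. Thus Eq. (10) holds for large $\ell$, with $\ell'=(1+\gamma)\ell$.

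Counting the wavevectors and letting $\ell\to\infty$, we obtain

$$
\liminf_{\omega\to0}\frac{\mathcal N(\omega)}{\omega^3}\ge\frac{1}{(2\pi)^3(1+\gamma)^3}\sum_j\operatorname{vol}\big\{k:\ |k|<1/\gamma,\ |k|\,v_j(\hat k)<1-\gamma\big\}.
$$

As $\gamma\to0$, the $j$th volume increases to $(4\pi/3)\langle v_j^{-3}\rangle$. This proves Eq. (9).

We used only that $R$ is bounded, stationary, and of finite range. The proof therefore applies to $R^\dagger$ as well. ∎

### E. Dynamical structure factors

For a wavevector $q\hat k$, define an operator on stationary fields by

$$
(R_qu)_c=\sum_ie^{iq\hat k\cdot(x_i-y_c)}R_{ci}\cdot u_i .
$$

In operator norm, $R_q=R+iqJ(\hat k)+O(q^2)$.

The distribution of a normalized wave $\phi_ie^{iq\hat k\cdot x_i}$ over squared eigenfrequencies is the spectral measure of $R_q^\dagger R_q$ in $\phi$, since the two have the same moments. When $\phi$ is a transverse or longitudinal translation, this distribution is the mass-current spectrum. For equal masses, its density in $\omega$ is proportional to $\omega^2S_\alpha(q,\omega)/q^2$, with $\alpha=T,L$.

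**Lemma 4.** Let $\phi\in\mathcal Z$ with $\|\phi\|=1$. As $q\to0$, the distribution of $\omega^2/q^2$ converges weakly to the spectral measure of $B(\hat k)^\dagger B(\hat k)$ in $\phi$. The same holds for a modulated element of $\mathcal S$, with $RR^\dagger$ and $B(\hat k)B(\hat k)^\dagger$.

*Proof.* For $\zeta>0$,

$$
\big\langle\phi,(q^{-2}R_q^\dagger R_q+\zeta)^{-1}\phi\big\rangle=\max_u\Big[2\operatorname{Re}\langle\phi,u\rangle-\zeta\|u\|^2-q^{-2}\|R_qu\|^2\Big]. \tag{14}
$$

Insert $u=\xi+iq\chi$ with $\xi\in\mathcal Z$. Then $R_qu/q\to i(J\xi+R\chi)$. Optimizing over $\chi$ and then over $\xi$ shows that the lower limit of Eq. (14) is at least $\langle\phi,(B^\dagger B+\zeta)^{-1}\phi\rangle$.

Conversely, the maximum is nonnegative, so the maximizers $u_q$ and the fields $R_qu_q/q$ are bounded. Any weak limit point $\xi$ of $u_q$ then satisfies $R\xi=0$. Since $PR=0$,

$$
PR_qu_q/q=iPJu_q+O(q),
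$$

which tends weakly to $iB\xi$ along the same subsequence. Weak lower semicontinuity of the norms gives the matching upper limit. Convergence of these Stieltjes transforms for all $\zeta>0$ implies weak convergence of the probability measures. The dual statement follows by exchanging $R$ and $R^\dagger$. ∎

## III. Results

### A. Isostaticity

We call a network *exceptional* if both of the following hold:

- $\mathcal Z$ and $\mathcal S$ have the same finite dimension $p\in\{8,12,16,\dots\}$.
- $B(k)$ is invertible for every $k\ne0$.

An exceptional network has at least five internal mechanisms, and all its sound speeds are positive.

**Theorem 1.** Consider a three-dimensional isostatic network satisfying (A1)–(A3). If it is not exceptional, then

$$
\lim_{\omega\to0}A(\omega)=\infty . \tag{15}
$$

If it is exceptional, then $A_D$ is finite and

$$
\liminf_{\omega\to0}A(\omega)\ge A_D+\frac{5}{6\pi^2nv_0^3}. \tag{16}
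$$

The Debye law fails in both cases.

*Proof.* Suppose that $A_*=\liminf A(\omega)$ is finite. We show that the network is exceptional.

All singular values in Lemma 3 are at most $v_0$. Every finite-dimensional $F\subset\mathcal Z$ therefore has $\dim F\le6\pi^2nv_0^3A_*$. Thus $\mathcal Z$ itself is finite dimensional, and we take $F=\mathcal Z$.

The functions $v_j$ are Lipschitz on the unit sphere. If one of them vanished at $\hat k_0$, then $v_j^{-3}$ would be at least a constant times $|\hat k-\hat k_0|^{-3}$, which is not integrable on the sphere. Hence $B(k)$ is injective for all $k\ne0$.

Isostaticity enters at this point. By Lemma 1, $\tilde{\mathcal N}=\mathcal N$, so the same reasoning applies to $R^\dagger$. The space $\mathcal S$ is finite dimensional, and $B(k)^\dagger$ is injective. It follows that $B(k)$ is invertible and that $\dim\mathcal Z=\dim\mathcal S=p$.

By Eq. (7), all sound speeds are positive. Lemma 2 and Eq. (5) then give $p\ge5$.

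For each unit vector $\xi\in\mathcal Z$, the vectors $\xi$, $B_1^{-1}B_2\xi$, and $B_1^{-1}B_3\xi$ are linearly independent. Projecting the last two onto $\xi^\perp$ gives two pointwise independent tangent vector fields on the sphere $S^{p-1}$. Such fields exist only if $p$ is divisible by four [17]. The network is therefore exceptional, which proves Eq. (15).

For an exceptional network, apply Lemma 3 with $F=\mathcal Z$ and order the singular values increasingly. The translations form a subspace of $\mathcal Z$, so the min–max principle gives $v_j\le c_j$ for $j=1,2,3$. The remaining $p-3\ge5$ values are at most $v_0$. With Eq. (8), this proves Eq. (16). ∎

Since $A$ is an average of the reduced vDOS, Eq. (15) shows that $g(\omega)/\omega^2$ is unbounded near zero frequency. Reference [4] observed such a divergence for one model of silica. By Theorem 1, an isotropic backbone could avoid it only by having both $G>0$ and at least five internal mechanisms. The exceptional case cannot be dropped from the theorem, as Example 3 of the Supplementary Information (SI) shows.

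The role of dimension has a simple origin. Lemmas 1 and 3 hold in any dimension $d$, with the obvious changes. For an isostatic network without internal mechanisms, Debye scaling would make $(a,k)\mapsto B(k)a$ a symmetric bilinear map $\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ without zero divisors. Hopf proved that such maps exist only for $d\le2$ [18]. The obstruction thus persists for all $d\ge3$, whereas complex multiplication evades it in two dimensions.

We now restore the interactions omitted from the backbone. Let

$$
D'=D+W+X\ge0,
$$

where $W$ and $X$ are bounded, of finite range, and homogeneous jointly with the network. The term $W$ contains weak interactions and pre-stress, and we require only the one-sided bound $W\le\varepsilon$. The term $X$ has rank at most $\delta$ per unit volume and describes additional strong constraints. Primes denote quantities of the full system.

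**Corollary.** For every $\omega>0$,

$$
A'\big(\sqrt{\omega^2+\varepsilon}\big)\ge\Big[A(\omega)-\frac{\delta}{n\omega^3}\Big]\Big(1+\frac{\varepsilon}{\omega^2}\Big)^{-3/2}. \tag{17}
$$

For a fixed nonexceptional isostatic backbone, $\sup_\omega A'(\omega)\to\infty$ as $\varepsilon,\delta\to0$.

*Proof.* In a large cube, intersect the span of the modes of $D$ below $\omega$ with $\ker X$. On this subspace the Rayleigh quotient of $D'$ is at most $\omega^2+\varepsilon$. Hence $\mathcal N'(\sqrt{\omega^2+\varepsilon})\ge\mathcal N(\omega)-\delta$, which is Eq. (17). Now choose $\omega$ with $A(\omega)$ as large as desired, and let $\varepsilon,\delta\to0$. ∎

Since $A'(\omega)\le3/\omega^3$, the growing maximum moves to zero frequency. The supremum of the specific heat divided by $T^3$ diverges as well, because every mode with $\hbar\omega\le k_BT$ contributes more than $0.9k_B$.

To compare with the Debye level, let $H=\sup A'/A_D'$ be the relative height of the BP. For isotropic moduli with $G'>0$ and $K'\ge0$, Eq. (8) gives $A'_D\le(\rho/G')^{3/2}/(2\pi^2n)$. Therefore

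$$
H/G'^{\,3/2}\to\infty\qquad(\varepsilon,\delta\to0). \tag{18}
$$

A glass approaching such a backbone cannot keep both a nonvanishing shear modulus and a bounded BP.

### B. Marginal stability

Compressive pre-stress lowers the energy of relative displacements between neighbors. We measure these displacements by

$$
\Gamma(u)=\sum_{|x_i-x_j|<4\Lambda}|u_i-u_j|^2 .
$$

The constraints provide a stability margin $e>0$ if

$$
\sum_c(Ru)_c^2\ge e\,\Gamma(u). \tag{19}
$$

**Theorem 2.** For every $\Lambda$ and $e>0$, there are $\delta_0>0$ and $L_0<\infty$ with the following property. Suppose that a three-dimensional network satisfies (A1)–(A3), and that Eq. (19) holds for every $u$ supported in any cube of side $L_0$. Then

$$
\delta z\ge\delta_0(e,\Lambda). \tag{20}
$$

In particular, every isostatic network has zero stability margin. This includes the exceptional ones.

*Proof.* In Steps 1–3, we assume Eq. (19) for all finitely supported $u$ and show that $\delta z>0$. Step 4 makes the bound uniform.

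*Step 1: a stability margin implies $\mathcal N(\omega)=O(\omega^3)$.* Assign to each point of the lattice $\Lambda\mathbb Z^3$ a nearest atom. This turns $u$ into a lattice field $\bar u$. Atoms assigned to adjacent lattice points are at most $3\Lambda$ apart. Every atom is within $2\Lambda$ of the atom assigned to its nearest lattice point. All multiplicities are bounded by (A1). Hence the squared lattice gradient of $\bar u$ sums to at most $C\,\Gamma(u)$, and

$$
\sum_im_i|u_i|^2\le C\sum|\bar u|^2+C\,\Gamma(u).
$$

Here and below, $C$ denotes constants that depend only on $\Lambda$.

Tile the lattice with cubes of side $\ell\ge\Lambda$. If $\bar u$ has zero mean in each cube, the lattice Poincaré inequality gives $\sum_im_i|u_i|^2\le C\ell^2\Gamma(u)$. This imposes three linear conditions per cube. By Eq. (19) and the min–max principle, at most three modes per cube have $\omega^2<e/(C\ell^2)$. Thus $\mathcal N(\omega)\le C(\omega/\sqrt e)^3$ for small $\omega$.

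*Step 2: a stability margin excludes internal mechanisms.* Let $\phi\in\mathcal Z$. Set $u_i=\theta(x_i/L)\phi_i$, where $\theta$ is smooth, compactly supported, and equal to one on the unit ball. Since $R\phi=0$, the mean of the left side of Eq. (19) is $O(L)$. The mean of $\Gamma(u)$ grows as $L^3$ unless $\phi_i=\phi_j$ for all neighbors, almost surely. The neighbor graph is connected by the construction in Step 1. So $\phi$ is constant, and the constant is nonrandom by ergodicity. Therefore $\dim\mathcal Z=3$.

*Step 3: the excess coordination is positive.* Step 1 gives $\mathcal N(0)=0$. By Lemma 1, $n_c-3n=\tilde{\mathcal N}(0)\ge0$. If equality held, the network would be isostatic and, by Step 2, nonexceptional. Equation (15) would then contradict Step 1. Hence $\delta z>0$.

*Step 4: uniformity.* Suppose that no pair $(\delta_0,L_0)$ exists. Then there are networks, labeled by $j=1,2,\dots$, that have $\delta z<1/j$ and obey Eq. (19) in cubes of side $j$.

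The configurations satisfying (A1) and (A2) form a compact metrizable space under local convergence of positions, masses, and coefficients. A subsequence of the distributions therefore converges to a translation-invariant distribution. The densities $n$ and $n_c$ are means of bounded continuous local functions. The mean of $n_c-3n$ in the limit is thus nonpositive.

For a displacement of finitely many atoms, the left side of Eq. (19) is continuous under local convergence. The right side is lower semicontinuous, because neighbors are defined by a strict inequality. The limit therefore obeys Eq. (19) for every finitely supported $u$, almost surely.

By Step 3, almost every ergodic component of the limit has $n_c-3n>0$. This contradicts the nonpositive mean. ∎

The theorem applies to finite periodic samples of side larger than $L_0+8\Lambda$. Indeed, a displacement supported in a cube of side $L_0$ does not interact with its periodic images.

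To connect Eq. (19) with pre-stress, consider bonds $b$ of stiffness $k_b\ge k_{\min}$, length $r_b$, and compressive force $f_b$. Let $u_b$ be the relative displacement across a bond. The Hessian form is [2]

$$
\sum_bk_b|u_b^\parallel|^2-\sum_b\frac{f_b}{r_b}|u_b^\perp|^2+W(u). \tag{21}
$$

Assume that $f_b/r_b\ge e_0$ and that the remaining interactions obey $W(u)\le\varepsilon\Gamma(u)$. Assume also that any two neighbors are joined by a path of boundedly many bonds. Then $\sum_b|u_b|^2\ge\kappa\,\Gamma(u)$ for some $\kappa>0$. Using $|u_b^\perp|^2=|u_b|^2-|u_b^\parallel|^2$, we find that nonnegativity of Eq. (21) implies Eq. (19) with

$$
e=\frac{\kappa e_0-\varepsilon}{1+e_0/k_{\min}}. \tag{22}
$$

At fixed $\Lambda$, $\kappa$, and $k_{\min}$, the largest sustainable compression $e_0$ therefore tends to zero as $\delta z,\varepsilon\to0$. No choice of topology or geometry avoids this. This proves the existence of the stability boundary proposed in Ref. [2], without any assumption on the spatial extent of the soft modes.

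In silica the pre-stress has both signs. There, Theorem 2 says that the backbone alone provides no margin of the form (19). It does not say how close the full interactions bring the glass to an instability.

### C. Dynamical structure factor

We say that a wave has *zero velocity* if its distribution of $\omega/q$ converges to a point mass at zero as $q\to0$. Such a branch is dispersionless to first order in $q$.

**Theorem 3.** Consider a three-dimensional isostatic network satisfying (A1)–(A3), with isotropic moduli and no internal mechanisms. In every direction it has at least two independent zero-velocity waves. Exactly one of the following cases holds.

| Moduli | Transverse current | Longitudinal current | Guaranteed zero-velocity waves |
|---|---|---|---|
| $K=G=0$ | $\omega/q\to0$ | $\omega/q\to0$ | three displacement waves |
| $K>0,\ G=0$ | $\omega/q\to0$ | $\omega/q\to\sqrt{K/\rho}$ | two transverse displacement waves |
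| $G>0$ | $\omega/q\to\sqrt{G/\rho}$ | $\omega/q\to\sqrt{(K+4G/3)/\rho}$ | two stress waves |

Each limit refers to the entire weight of the current spectrum.

*Proof.* Here $\mathcal Z$ consists of the translations. By Eq. (7), $B^\dagger B$ has eigenvalue $G/\rho$ on transverse translations and $(K+4G/3)/\rho$ on the longitudinal one. Lemma 4 gives the two middle columns, and with them the displacement waves of the first two rows.

If $G>0$, then $\operatorname{rank}\mathcal C\ge5$, so $\dim\mathcal S\ge5$ by Eq. (5). The operator $B(\hat k)^\dagger$ maps $\mathcal S$ into a three-dimensional space, so its kernel has dimension at least two. By the dual part of Lemma 4, modulations of these self-stresses have zero velocity. ∎

Isostaticity is what makes the stress waves relevant to vibrations. In an overconstrained network, they can be accounted for by the exact self-stresses counted in Lemma 1. At isostaticity $\tilde{\mathcal N}=\mathcal N$, so they force the divergence in Eq. (15), although they carry no weight in either current spectrum at leading order.

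The table persists for a stable system $D+W$ with $\|W\|\le\varepsilon$, in the joint limit $q\to0$ and $\varepsilon/q^2\to0$. By the resolvent identity, $W$ changes Eq. (14) by at most $\varepsilon/(q^2\zeta^2)$.

This classification agrees with the contrast between network and packing glasses found in Refs. [4,5]. The finite silica backbones of Ref. [4] have $K\approx G\approx0$, which points to the first row and to soft weight in both channels. Sphere packings at the jamming threshold retain $K>0$ while $G\to0$ [19]. They belong to the second row, where the longitudinal current stays in the phonon.

## IV. Conclusion

We have proved that, in three dimensions, isostaticity is incompatible with the Debye law and with a positive stability margin. Outside an explicitly characterized exceptional class, it makes the reduced vDOS unbounded. For isotropic networks without internal mechanisms, it forces zero-velocity branches whose polarization is determined by $K$ and $G$. These parts of the universality proposed in Ref. [4] thus hold for every homogeneous network with local bounds, independently of the potential and the preparation protocol.

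Several quantitative features lie beyond these theorems. We have not proved a plateau in $g(\omega)$, nor an excess over the Debye level of the reinforced network when the backbone has $G=0$. Example 2 of the SI shows that neither follows from (A1)–(A3) and isostaticity alone. Our proof of Theorem 2 gives no formula for $\delta_0(e)$, so it does not establish the square-root law of Ref. [2]. Theorem 3 concerns long wavelengths and does not fix the intensity of the band near the Debye wavenumber. We make no claim about the $\omega^4$ law of quasi-localized vibrations.

## Supplementary Information: Limits of the theorems

The examples below have unit masses and are built on $\mathbb Z^d$. Let $\partial_\mu$ be the central difference and $\Delta$ the lattice Laplacian. Their Fourier symbols are $i\sin k_\mu$ and $-w$, where $w=2\sum_\mu(1-\cos k_\mu)$. All the constraints vanish on rigid motions.

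**Example 1: Theorems 1 and 2 fail in two dimensions.** Impose two constraints per site,

$$
\partial_1u_1-\partial_2u_2+\Delta u_1,\qquad-\partial_2u_1-\partial_1u_2+\Delta u_2 .
$$

Both branches have $\omega^2=\sin^2k_1+\sin^2k_2+w^2\ge w$. This isostatic network obeys the Debye law and has a positive stability margin. It is a simple analog of the twisted kagome lattice [7].

**Example 2: no plateau and no excess over the Debye level.** In three dimensions, impose the three constraints $\Delta u_\mu$ per site. Then $\omega=w$ and $g(\omega)\propto\omega^{1/2}$ at low frequency. Equation (15) holds, but there is no plateau.

Add the weak constraints $\sqrt{\varepsilon/2}\,(\partial^+_\mu u_\nu+\partial^+_\nu u_\mu)$ for all ordered pairs $(\mu,\nu)$, where $\partial^+$ is the forward difference. The branches become $\omega^2=w^2+c^2w$, with $c^2=\varepsilon,\varepsilon,2\varepsilon$.

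For each branch, define $t$ by $\omega^2=t^2+c^2t$. The fraction of the Brillouin zone with $w\le t$ is at most $t^{3/2}(1+C_0t)/(6\pi^2)$, with an absolute constant $C_0$. The Debye count for the branch is $t^{3/2}(1+t/c^2)^{3/2}/(6\pi^2)$. For small $\varepsilon$, it follows that $A'(\omega)\le A_D'$ at every frequency.

**Example 3: an exceptional network.** For a vector $u$ and a symmetric traceless matrix $\Phi$, define the $8\times8$ linear map

$$
M(k)(u,\Phi)=\big(\operatorname{dev}(k\odot u)+[k^\times,\Phi],\ \Phi k\big),
$$

where $k^\times$ is the matrix of the cross product with $k$.

This map is invertible for $k\neq0$. To see this, take $k=e_3$ and suppose that the image vanishes. Then $\Phi e_3=0$, so $\Phi$ is a traceless block in the $12$ plane. The commutator is a block of the same kind, and it vanishes only if $\Phi=0$. It is also orthogonal to $\operatorname{dev}(e_3\odot u)$. Hence $\Phi=0$ and $u=0$.

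Now add five atoms to each cell of the cubic lattice. Measure their displacements relative to the affine interpolation of $u$ from one corner of the cell and its three forward neighbors. This gives 15 internal coordinates that vanish on rigid motions. The change of variables is bounded and has a bounded inverse.

Use five of these coordinates as $\Phi$ and eight as a field $V$, and constrain each of the remaining two directly. With $U=(u,\Phi)$, impose the 16 further constraints

$$
M(\partial)U+\Delta V,\qquad M(\partial)^TV+\Delta U .
$$

There are 18 constraints for six atoms, so the network is isostatic. The squared singular values of the $16\times16$ symbol are $w^2+\sigma_j^2$, where $\sigma_j$ are the singular values of $M(\sin k)$. They exceed a positive constant times $|k|^2$ throughout the Brillouin zone. Thus $A(\omega)$ is bounded, and the network is exceptional with $p=16$.
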